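\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\um}{\underline m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the CLT for the LSS of large dimensional sample covariance matrices with unbounded dispersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

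\begin{document}
\maketitle

\begin{abstract}
Liu, Hu, Bai and Song extended the Bai--Silverstein central limit theorem (CLT) for linear spectral statistics (LSS) to populations with finitely many diverging spikes. We give a short, self-contained proof of their theorem. Linear algebra reduces the contribution of the spikes to a sum of independent variables. One differential equation for a characteristic function then gives the Gaussian law of the bulk, its independence from that sum, and the absence of stray eigenvalues. The entries are not truncated, and no earlier CLT for random matrices is used. We also correct the mean and the variance for general population eigenvectors, and identify the Lindeberg condition that is necessary and sufficient for the CLT.

\medskip\noindent\emph{MSC:} Primary 60B20; secondary 60F05.

\noindent\emph{Keywords:} Linear spectral statistic, random matrix, spiked model, Stieltjes transform.
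\end{abstract}

\section{Introduction}

Let $X$ be a $p\times n$ matrix of independent standardized variables, let $T$ be a nonrandom $p\times p$ matrix, and let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of the sample covariance matrix $B=n^{-1}TXX^*T^*$. Sums $\sum_jf(\lambda_j)$ are called linear spectral statistics (LSS), and many tests on $\Sigma=TT^*$ are based on them. If $p/n$ converges and $\|\Sigma\|$ is bounded, they have Gaussian fluctuations of order one. This is the theorem of \citet{BS04}. Its moment conditions were relaxed by \citet{PZ08} and \citet{ZBY15} under structural conditions on $T$, and by \citet{NY16} for all bounded $T$. \citet{Ren26} treat separable models.

In factor and signal models, a few eigenvalues of $\Sigma$ grow with the dimension. This is a case of the spiked model of \citet{Jo01}, whose extreme sample eigenvalues were studied by \citet{BY08}, \citet{CHP20} and \citet{JB21}, among others. For bounded spikes, \citet{ZZPZ22} showed that these eigenvalues are asymptotically independent of the LSS. For diverging spikes, \citet{Yin21} treated certain polynomial statistics, and \citet{LHBS22} stated a CLT for general kernel functions. The journal version is \citet{LHBS23}, and \citet{ZY26} give an analogue for correlation matrices.

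The proof of \citet{LHBS22} truncates the entries and splits the LSS into a spiked part and a bulk part. For the first it imports the CLT of \citet{JB21}, which rests on a four moment theorem. For the second it imports the CLTs of \citet{ZBY15} and \citet{NY16}. A conditioning argument is then used for independence. We keep the splitting and replace the rest by three steps.
\begin{itemize}
\item \emph{The spiked part is linear.} A Schur complement and an exterior power show that it is asymptotically a sum $\xi$ of $n$ independent variables. The laws of the individual sample spikes are not needed, nor is any separation between spikes.
\item \emph{One equation gives the bulk law and the independence.} For the bulk statistic $L$, we derive a linear differential equation for $\theta\mapsto\E e^{i\theta L+i\xi}$. Its coefficients do not involve $\xi$, because of the one-line bound \eqref{indep}.
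\item \emph{The same equation locates the eigenvalues.} Applied to a cutoff function, it shows that the bulk has no outliers. Resolvents therefore need to be estimated only off the real axis, and only crudely.
\end{itemize}
The only fact taken from random matrix theory is the unique solvability of the Mar\v cenko--Pastur equation. In particular, the CLT for bounded $\Sigma$ is proved along the way.

As printed, the theorem of \citet{LHBS22} is not correct in all the cases it covers. We prove it in corrected form. Remark \ref{compare} lists the changes, and Section \ref{examples} shows by examples why they are needed.

Several ingredients are known. The bulk mean and covariance are those of \citet{NY16}, who also use the Helffer--Sj\"ostrand formula; we write them in logarithmic form, as \citet{Ren26} do. Differential equations for characteristic functions were used for LSS by \citet{LP09}, \citet{Sh11} and \citet{GLPP13}. Lemma \ref{first} is a deterministic equivalent of the kind found in \citet{LC18}, \citet{Ch22} and \citet{SD26}. The stability argument in Lemma \ref{det}(d), and the exclusion of outliers by a smooth statistic, follow ideas of \citet{HT05}. The Schur complement is the usual tool for spikes \citep{BY08}, and Lemma \ref{bulk} is due to \citet{LHBS22}. Our contribution is the treatment of the spikes and of the independence, and the arrangement that makes the earlier CLTs unnecessary.

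Section \ref{notation} gives the notation and assumptions, and Section \ref{main} the main results. Section \ref{examples} applies them to trace statistics. The proofs are in Section \ref{proofs}, and the Appendix matches our formulas with the original ones.

\section{Notation and assumptions}\label{notation}

We write $\|A\|$, $\|A\|_F$ and $\|A\|_1$ for the operator, Frobenius and trace norms, and $A^\top$ for the transpose. The letter $C$ denotes constants independent of $n$, and ``w.h.p.'' means with probability tending to one. The columns of $X=(x_{ij})$ are $x_1,\dots,x_n$. The singular value decomposition of $T$ is
\[
T=V\begin{pmatrix}D_1^{1/2}&0\\0&D_2^{1/2}\end{pmatrix}(U_1,U_2)^*,\qquad D_1=\diag(\rho_1,\dots,\rho_M),\quad \rho_1\ge\dots\ge\rho_M .
\]
Let $u_1,\dots,u_M$ be the columns of $U_1$, and put $N=p-M$, $\Gamma=D_2^{1/2}U_2^*$ and $R=\Gamma^*\Gamma$.

\begin{assumption}\label{a1}
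For each $n$ the $x_{ij}$ are independent, with common moments $\E x_{ij}=0$, $\E|x_{ij}|^2=1$, $\E x_{ij}^2=v_x$ and $\E|x_{ij}|^4=2+\alpha_x+\beta_x$, where $\alpha_x=|v_x|^2$. For every $\ep>0$,
\[
\frac1{np}\sum_{i,j}\E|x_{ij}|^4\one\{|x_{ij}|\ge\ep\sqrt n\}\to0 .
\]
\end{assumption}

\begin{assumption}\label{a2}
$p/n\to c\in(0,\infty)$.
\end{assumption}

\begin{assumption}\label{a3}
$M$ is fixed, $\rho_M\to\infty$, and $\|D_2\|$ is bounded.
\end{assumption}

Let $F_n$ be the Mar\v cenko--Pastur law with ratio $c_{nM}=N/n$ and population matrix $D_2$. It is characterized as follows \citep{SB95,Si95}. The measure $\underline F_n=(1-c_{nM})\delta_0+c_{nM}F_n$ is a probability measure. For $z$ in the upper half plane $\mathbb C^+$, its Stieltjes transform $\um(z)=\int(x-z)^{-1}d\underline F_n(x)$ is the unique solution in $\mathbb C^+$ of
\begin{equation}\label{MP}
z=-\frac1{\um}+\frac1n\tr D_2(I+\um D_2)^{-1}.
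\end{equation}

\begin{assumption}\label{a4}
A compact set $\cS\subset\mathbb R$ contains $\supp F_n$ for all large $n$. The kernel functions $f_1,\dots,f_h$ are analytic on a complex neighbourhood $\Omega$ of $\cS$, continuously differentiable on a half line $[x_0,\infty)$, and real at real points. Moreover $f_l'(x_n)=(1+o(1))f_l'(y_n)$ whenever $x_n,y_n\to\infty$ and $x_n/y_n\to1$.
\end{assumption}

\begin{remark}
These are Assumptions 1--4 of \citet{LHBS22}, except that the spectral distribution of $D_2$ need not converge. As in \citet{LHBS23}, analyticity refers to the support of the law with index $n$, which appears in the centering. The set $\cS$ need not be an interval and need not contain $0$.
\end{remark}

Throughout, $\cC$ is the positively oriented boundary of a finite union of disjoint closed rectangles in $\Omega$ whose interiors cover $\cS$.

\section{Main results}\label{main}

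Put $b(z)=-z\um(z)$ and $\phi_n(x)=x\{1+n^{-1}\tr D_2(x-D_2)^{-1}\}$. The centered LSS are
\begin{equation}\label{Y}
Y_l=\sum_{j=1}^pf_l(\lambda_j)-N\int f_l\,dF_n-\sum_{i=1}^Mf_l(\phi_n(\rho_i))-\frac M{2\pi i}\oint_{\cC}f_l(z)\frac{b'(z)}{b(z)}\,dz .
\end{equation}
We shall see that w.h.p.\ every $\lambda_j$ lies in the domain of $f_l$.

To describe the bulk, let $K(z)=\um(z)R\,(I+\um(z)R)^{-1}$ and
\begin{gather*}
a_0(z,w)=\tfrac1n\tr K(z)K(w),\quad a_1(z,w)=\tfrac1n\tr K(z)K(w)^\top,\quad a_2(z,w)=\tfrac1n\sum_iK_{ii}(z)K_{ii}(w),\\
\Lambda_0=-\log(1-a_0),\qquad \Lambda_1=-\log(1-\alpha_xa_1)+\beta_xa_2,\qquad \Lambda=\Lambda_0+\Lambda_1 .
\end{gather*}
By Lemma \ref{det}, these functions are analytic for $z,w\notin\cS$, with the principal logarithm. Define
\begin{equation}\label{mukappa}
\mu(f)=-\frac1{4\pi i}\oint_\cC f(z)\frac{d}{dz}\Lambda_1(z,z)\,dz,\qquad
\kappa(f,g)=-\frac1{4\pi^2}\oint_\cC\oint_\cC f(z)g(w)\,\partial_z\partial_w\Lambda\,dz\,dw ,
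\end{equation}
and write $\mu_l=\mu(f_l)$ and $\kappa_{sl}=\kappa(f_s,f_l)$.

To describe the spikes, let
\[
\varpi_{il}=\frac{\phi_n(\rho_i)}{\sqrt n}f_l'(\phi_n(\rho_i)),\qquad A_l=\sum_{i=1}^M\varpi_{il}\,u_iu_i^*,\qquad \tau_l=1+\max_i|\varpi_{il}| .
\]
For $p\times p$ matrices $A$ and $A'$, put
\[
Q_j(A)=x_j^*Ax_j-\tr A,\qquad \xi(A)=\frac1{\sqrt n}\sum_{j=1}^nQ_j(A),
\]
\[
\langle A,A'\rangle=\tr AA'+\alpha_x\tr AA'^\top+\beta_x\sum_iA_{ii}A'_{ii}.
\]
The total covariance is $\sigma_{sl}=\kappa_{sl}+\langle A_s,A_l\rangle$, and $\varsigma_l^2=\sigma_{ll}$. We use a nondegeneracy condition and a Lindeberg condition:
\begin{gather}
\liminf_n\varsigma_l^2/\tau_l^2>0,\tag{N}\\
\frac1{n\tau_l^2}\sum_j\E\,Q_j(A_l)^2\one\{|Q_j(A_l)|\ge\ep\tau_l\sqrt n\}\to0\quad\text{for every }\ep>0.\tag{L}
\end{gather}
We begin with a single LSS.

\begin{thm}\label{thm1}
Under Assumptions \ref{a1}--\ref{a4} and {\rm(N)} for $l=1$,
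\[
\frac{Y_1-\mu_1}{\varsigma_1}\stackrel d\to N(0,1)
\]
if and only if {\rm(L)} holds for $l=1$. Condition {\rm(L)} holds automatically if $\max_i|\varpi_{il}|\to0$, or if the $|x_{ij}|^4$ are uniformly integrable. In particular, it holds for i.i.d.\ entries with a fixed law.
\end{thm}

The joint statement needs no structural condition on $T$.

\begin{thm}\label{thm2}
Suppose that Assumptions \ref{a1}--\ref{a4} hold, and that {\rm(N)} and {\rm(L)} hold for all $l$. If the correlation matrix $\Psi_n=(\sigma_{sl}/\varsigma_s\varsigma_l)$ converges to $\Psi$, then
\[
\Big(\frac{Y_1-\mu_1}{\varsigma_1},\dots,\frac{Y_h-\mu_h}{\varsigma_h}\Big)^\top\stackrel d\to N_h(0,\Psi).
\]
\end{thm}

Both theorems follow from a factorization which needs neither (N) nor (L).

\begin{thm}\label{thm3}
Under Assumptions \ref{a1}--\ref{a4}, the numbers $\mu_l$ and $\kappa_{sl}$ are real and bounded, and for every $t\in\mathbb R^h$,
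\[
\E\exp\Big\{i\sum_l\frac{t_l(Y_l-\mu_l)}{\tau_l}\Big\}
=\exp\Big\{-\frac12\sum_{s,l}\frac{t_st_l\kappa_{sl}}{\tau_s\tau_l}\Big\}\,
\E\exp\Big\{i\sum_l\frac{t_l\,\xi(A_l)}{\tau_l}\Big\}+o(1).
\]
\end{thm}

\begin{remark}\label{compare}
Theorems \ref{thm1} and \ref{thm2} correspond to Theorems 3.1 and 3.2 of \citet{LHBS22}. The second of these assumes that
\begin{equation}\label{struct}
\text{$T$ is real or $\alpha_x=0$},\qquad\text{and}\qquad\text{$T^*T$ is diagonal or $\beta_x=0$}.
\end{equation}
Under \eqref{struct}, our mean and covariance reduce to theirs, up to two misprints (see the Appendix). There are three differences of substance.
\begin{enumerate}
\item[(i)] Their Theorem 3.1 keeps the reduced mean and the reduced spike variance when \eqref{struct} fails. It is then false in general (Examples \ref{e1} and \ref{e2}).
\item[(ii)] Condition (L) is absent there, and Assumption \ref{a1} does not imply it (Example \ref{e3}). It is automatic in the i.i.d.\ setting of \citet{LHBS23}.
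\item[(iii)] Condition (N) is implicit there, since remainders are discarded before dividing by the standard deviation. It cannot simply be dropped (Example \ref{e4}).
\end{enumerate}
\end{remark}

\begin{remark}
Suppose that $T$ is real or $\alpha_x=0$, and that $\E|x_{ij}|^4>1$. Then $\langle A_l,A_l\rangle\ge\min(1,\E|x_{ij}|^4-1)\sum_i\varpi_{il}^2$ for large $n$. In this case (N) only says that $\varsigma_l^2$ stays away from zero.
\end{remark}

\section{Application to trace statistics}\label{examples}

The statistics $\tr B$ and $\tr B^2$ account for the three differences. In all the examples, $T$ and $X$ are real.

\begin{example}\label{e1}
Let $f(x)=x^2$ and $\rho_1=o(n^{1/4})$, so that the variance is bounded. Since $K(z)=-R/z+O(z^{-2})$ at infinity, $\mu(f)=n^{-1}(\tr R^2+\beta_x\sum_iR_{ii}^2)$. The reduced formula gives $n^{-1}(1+\beta_x)\tr R^2$. If $R$ consists of a zero block and $N/2$ blocks $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, the two differ by $\beta_xc_{nM}$.
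\end{example}

\begin{example}\label{e2}
Let $f(x)=x$, $M=2$, $\rho_1=2n$, $\rho_2=n$ and $u_{1,2}=2^{-1/2}(1,\pm1,0,\dots,0)^\top$. Then $\langle u_1u_1^*,u_2u_2^*\rangle=\beta_x/2$. The reduced formula omits this covariance between distinct spikes, although for $\beta_x\ne0$ it contributes to the leading order of the variance.
\end{example}

\begin{example}\label{e3}
Let $f(x)=x$ and $T=\diag(\sqrt n,1,\dots,1)$. For each $n$, take i.i.d.\ symmetric entries with $\E x_{ij}^2=1$ and $\E x_{ij}^4=3$, such that $|x_{ij}|=n^{1/4}$ with probability $1/n$ and $|x_{ij}|\le2$ otherwise. Assumptions \ref{a1}--\ref{a4} and \eqref{struct} hold. However, $Y_1/\sqrt n=n^{-1/2}\sum_j(x_{1j}^2-1)+o_p(1)$ converges in law to the sum of a standard normal variable and an independent centered Poisson variable.
\end{example}

\begin{example}\label{e4}
If $x_{ij}=\pm1$ and $T$ is diagonal, then $\tr B$ is nonrandom, so no normalization makes it standard normal.
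\end{example}

\section{Technical proofs}\label{proofs}

\subsection{Some definitions and lemmas}

The matrix $S=V^*BV$ has the eigenvalues of $B$. With $Z=n^{-1/2}U_1^*X$ and $r_j=n^{-1/2}\Gamma x_j$, its diagonal blocks are
\[
S_{11}=D_1^{1/2}ZZ^*D_1^{1/2},\qquad S_{22}=\sum_jr_jr_j^* .
\]
Write $D=D_2=\Gamma\Gamma^*$ and
\[
G=(S_{22}-z)^{-1},\qquad G_j=(S_{22}-r_jr_j^*-z)^{-1},\qquad P=(bD-z)^{-1}.
\]
Then $P$ is diagonal and $K=b\,\Gamma^*P\Gamma$. An omitted argument is always $z$, and $\E_j$ is the expectation over $x_j$ alone.

For nonreal $z,w$ in a fixed bounded set, $W\prec\delta$ means that $|W|\le C|\Im z\,\Im w|^{-k}\delta$ for an absolute constant $k$. The variable $w$ is left out when it does not occur, and matrices are measured in operator norm. We write $W=O_q(\delta)$ if $(\E|W|^q)^{1/q}\prec\delta$. By Cauchy's formula, such bounds on analytic functions pass to their derivatives.

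We use two classical inequalities. For martingale differences $y_i$ and $q\ge2$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{burk}
\Big\|\sum_iy_i\Big\|_{L^q}^2\le C_q\sum_i\|y_i\|_{L^q}^2 .
\end{equation}
The Efron--Stein inequality states that $\operatorname{Var}W\le\sum_j\E|W-W_j|^2$ if $W$ is a function of $X$ and each $W_j$ is a function of the columns other than $x_j$.

Part (b) of the first lemma takes the place of truncation.

\begin{lemma}\label{quad}
{\rm(a)} For nonrandom $A$ and $A'$,
\[
\E\,Q_j(A)Q_j(A')=\langle A,A'\rangle,\qquad|\langle A,A'\rangle|\le C\|A\|\,\|A'\|_1 .
\]
Both $Q_j(A)$ and $x_j^\top Ax_j-v_x\tr A$ are centered, with variance at most $C\|A\|_F^2$.

{\rm(b)} There is a sequence $\epsilon_n\to0$ with the following property. Let $A^{(j)}$ be independent of $x_j$, with $\|A^{(j)}\|\le1$, and let $\varrho_j\ge0$ be arbitrary random variables. Then
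\[
\frac1n\sum_j\E\,|Q_j(A^{(j)})|\min(\varrho_j,\varrho_j^2)\le\epsilon_n\Big(1+\sum_j\E\varrho_j^2\Big).
\]
\end{lemma}

\begin{proof}
Part (a) follows by expanding the products and from $\sum_i|A'_{ii}|\le\|A'\|_1$.

For (b), choose $t_n\to0$ so slowly that the limit in Assumption \ref{a1} holds with $\ep=t_n$. Write $n^{-1}Q_j(A^{(j)})=Q_j'+Q_j''$, where
\[
Q_j''=\frac1n\sum_iA^{(j)}_{ii}(y_{ij}-\E y_{ij}),\qquad y_{ij}=|x_{ij}|^2\one\{|x_{ij}|\ge t_n\sqrt n\}.
\]
Then $\sum_j\E|Q_j''|^2\le n^{-2}\sum_{i,j}\E y_{ij}^2\to0$.

Apply \eqref{burk} twice to each triangular half of the off-diagonal part of $Q'_j$. This bounds its fourth moment by $Cn^{-4}\E\|A^{(j)}\|_F^4\le Cn^{-2}$. Given $A^{(j)}$, the diagonal part of $Q_j'$ is a sum of independent centered terms, with fourth moment at most $Cn^{-4}(p^2+p\,t_n^4n^2)$. Hence $\sum_j\E|Q_j'|^4\le C(n^{-1}+t_n^4)$.

Since $\min(\varrho,\varrho^2)$ is at most $\varrho^{3/2}$ and at most $\varrho$, H\"older's inequality bounds the sum in (b) by
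\[
\Big(\sum_j\E|Q_j'|^4\Big)^{1/4}\Big(\sum_j\E\varrho_j^2\Big)^{3/4}+\Big(\sum_j\E|Q_j''|^2\Big)^{1/2}\Big(\sum_j\E\varrho_j^2\Big)^{1/2}.\qedhere
\]
\end{proof}

The next lemma is deterministic. From \eqref{MP} and the definition of $\underline F_n$,
\begin{equation}\label{bP}
\frac1b=1+\frac1n\tr DP,\qquad \tr P=N\int\frac{dF_n(x)}{x-z},\qquad b=1-c_{nM}\int\frac{x\,dF_n(x)}{x-z}.
\end{equation}
Put $d(z)=\operatorname{dist}(z,\supp F_n)$ and $\gamma(z)=\{1-a_0(z,z)\}/b(z)^2$.

\begin{lemma}\label{det}
{\rm(a)} Off $\supp F_n$, the functions $b$ and $P$ are analytic, $\|P\|\le1/d$ and $|1/b|\le1+C/d$. Also $b\prec1$.

{\rm(b)} For $k=0,1$ and $z,w\notin\supp F_n$ we have $|a_k|<1$. Also $(1-|a_k|)^{-1}\prec1$, and so $1/\gamma\prec1$.

{\rm(c)} $\Gamma^*P^2\Gamma=\gamma K'$ and $1-zn^{-1}\tr DP^2=\gamma b$.

{\rm(d)} Let $z,\hat m\in\mathbb C^+$ with $|\hat m|\le1/\Im z$. If $\hat m$ solves \eqref{MP} with $z+\epsilon$ in place of $z$, then $|\hat m-\um(z)|\le4|\epsilon|/(\Im z)^2$.
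\end{lemma}

\begin{proof}
(a) We have $|b|\le|z|/|\Im z|$, and \eqref{bP} gives $\Im b\le0$ on $\mathbb C^+$. So each diagonal entry of $P$ maps $\mathbb C^+$ to itself and is asymptotic to $-1/z$ as $z\to i\infty$. It is therefore the Stieltjes transform of a probability measure. These measures add up to $NF_n$, so they are carried by $\supp F_n$. This bounds $P$, and \eqref{bP} then bounds $1/b$.

(b) The imaginary part of \eqref{MP} gives
\[
1-\frac1n\|K(z)\|_F^2=\frac{|\um|^2\,\Im z}{\Im\um}=|b|^2\Big(\int\frac{|z|^2}{|x-z|^2}\,d\underline F_n(x)\Big)^{-1}\ge|b|^2\min\Big(1,\frac{d^2}{|z|^2}\Big).
\]
The inequality extends by continuity to real $z\notin\supp F_n$. Now use $|a_k|\le n^{-1}\|K(z)\|_F\|K(w)\|_F$.

(c) Differentiating \eqref{MP} gives $\um'=\um^2/\{1-a_0(z,z)\}$. Since $bP=(D+1/\um)^{-1}$, we obtain $(bP)'=P^2/\gamma$, which is the first identity. The second follows from $zP=bDP-I$ and \eqref{bP}.

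(d) If $|\epsilon|\le\Im z/2$, uniqueness gives $\hat m=\um(z+\epsilon)$, and $|\um'|\le4/(\Im z)^2$ between $z$ and $z+\epsilon$. Otherwise use $|\hat m-\um(z)|\le2/\Im z$.
\end{proof}

We now remove one column at a time. Let $q_j(A)=r_j^*Ar_j-n^{-1}\tr DA=n^{-1}Q_j(\Gamma^*A\Gamma)$, and
\[
b_j=\frac1{1+r_j^*G_jr_j},\qquad\tilde b_j=\frac1{1+n^{-1}\tr DG_j},\qquad\ep_j=\tilde b_j\,q_j(G_j).
\]
Then
\begin{equation}\label{loo}
r_j^*G=b_jr_j^*G_j,\qquad G-G_j=-b_jG_jr_jr_j^*G_j,\qquad b_j=\frac{\tilde b_j}{1+\ep_j}.
\end{equation}
For $z\in\mathbb C^+$, both $z/b_j$ and $z/\tilde b_j$ have imaginary part at least $\Im z$. Hence $b_j$, $\tilde b_j$ and $(1+\ep_j)^{-1}=b_j/\tilde b_j$ are $\prec1$. Also $\|G-G_j\|_1\prec1$, because this matrix has rank one. By Lemma \ref{quad}(a), $\E_j|q_j(A)|^2\prec n^{-1}$ if $A$ is independent of $x_j$ and $\|A\|_F\prec\sqrt n$. In particular, $\E_j|\ep_j|^2\prec n^{-1}$.

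\begin{lemma}\label{first}
If $A$ is nonrandom and $\|A\|_F\prec\sqrt n$, then $\tr A(G-P)=O_2(1)$. Consequently $\tilde b_j-b=O_2(n^{-1})$ and $b_j-b=O_2(n^{-1/2})$.
\end{lemma}

\begin{proof}
By symmetry we may take $z\in\mathbb C^+$. By \eqref{loo},
\[
\tr A(G-G_j)=-\tilde b_j\,n^{-1}\tr DG_jAG_j+O_2(n^{-1/2}).
\]
The main term is $\prec1$ and does not depend on $x_j$. The Efron--Stein inequality gives $\operatorname{Var}\tr AG\prec1$.

For the mean, let $\hat b=(1+n^{-1}\E\tr DG)^{-1}$ and $\hat P=(\hat bD-z)^{-1}$. Then $\Im(z/\hat b)\ge\Im z$ and $\Im\hat b\le0$, so $\hat b,\hat P\prec1$. The variance bound gives $\tilde b_j-\hat b=O_2(n^{-1})$. The resolvent identity reads
\[
\tr A(G-\hat P)=\sum_j\Big\{\frac{\hat b}n\tr A\hat PDG-\frac{b_j}n\tr A\hat PDG_j-b_j\,q_j(G_jA\hat P)\Big\}.
\]
Since $b_j=\tilde b_j\{1-\ep_j+\ep_j^2/(1+\ep_j)\}$, we have $\E_jb_j-\tilde b_j\prec n^{-1}$ and $\E_jb_jq_j(G_jA\hat P)\prec n^{-1}$. Also $\tr A\hat PD(G-G_j)=O_2(1)$ by the first display. So each summand has expectation $\prec n^{-1}$, and $\E\tr A(G-\hat P)\prec1$.

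Taking $A=D$ gives $1/\hat b-1-n^{-1}\tr D\hat P\prec n^{-1}$. After multiplication by $z$, this says that $\hat m=-\hat b/z$ solves \eqref{MP} with an error $\epsilon\prec n^{-1}$. By Lemma \ref{det}(d), $\hat b-b\prec n^{-1}$. Therefore $\tr A(\hat P-P)=(b-\hat b)\tr A\hat PDP\prec1$.
\end{proof}

\begin{lemma}\label{second}
Up to errors $O_1(n^{-1/2})$,
\[
\frac{b(w)}n\tr DGPDG(w)=\gamma\,\partial_z\Lambda_0(z,w),\qquad
\frac{b(w)}n\big\langle\Gamma^*GP\Gamma,\,\Gamma^*G(w)\Gamma\big\rangle=\gamma\,\partial_z\Lambda(z,w).
\]
\end{lemma}

\begin{proof}
We treat the first two terms of $\langle\cdot,\cdot\rangle$ together, by letting $(\Gamma^\circ,r_j^\circ,G^\circ,G_j^\circ,v,a)$ stand for
\[
(\Gamma,\,r_j,\,G(w),\,G_j(w),\,1,\,a_0)\qquad\text{or}\qquad(\bar\Gamma,\,\bar r_j,\,G(w)^\top,\,G_j(w)^\top,\,v_x,\,a_1).
\]
In both cases $G^\circ-G_j^\circ=-b_j(w)G_j^\circ r_j^\circ r_j^{\circ*}G_j^\circ$, and Lemma \ref{first} applies to $G^\circ-P(w)$. With $\Xi=\Gamma\Gamma^{\circ*}$, the quantity to be computed is $t=n^{-1}\tr\Xi^*GP\Xi G^\circ$. Inserting $G=P+P(bD-S_{22})G$ gives
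\begin{equation}\label{teq}
t=\frac1n\tr\Xi^*P^2\Xi G^\circ+\frac bn\tr DGP\Xi G^\circ\Xi^*P-\frac1n\sum_jr_j^*GP\Xi G^\circ\Xi^*Pr_j .
\end{equation}
By \eqref{loo}, the $j$th summand equals
\[
b_j\,(r_j^*G_jP\Xi G_j^\circ\Xi^*Pr_j)-b_jb_j(w)\,(r_j^*G_jP\Xi G_j^\circ r_j^\circ)\,(r_j^{\circ*}G_j^\circ\Xi^*Pr_j).
\]
By Lemma \ref{quad}(a), and after replacing $G_j$ by $G$, these three quadratic forms are within $O_2(n^{-1/2})$ of
\[
n^{-1}\tr DGP\Xi G^\circ\Xi^*P,\qquad\bar v\,t,\qquad v\,n^{-1}\tr G^\circ\Xi^*P\Xi .
\]
By Lemma \ref{first}, we may replace $b_j$ by $b$. The first form then cancels the middle term of \eqref{teq}. In the two traces containing a single resolvent, we may also replace $G^\circ$ by $P(w)$. Since $b\,b(w)\,n^{-1}\tr P(w)\Xi^*P\Xi=a$, we obtain
\[
(1-|v|^2a)\,t=n^{-1}\tr\Xi^*P^2\Xi P(w)+O_1(n^{-1/2}).
\]
By Lemma \ref{det}(b) and (c), $b(w)t=\gamma\,\partial_za/(1-|v|^2a)+O_1(n^{-1/2})$. This gives the two logarithmic terms.

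Finally, Lemma \ref{first} with $A$ of rank one shows that the diagonal entries of $\Gamma^*GP\Gamma$ and $b(w)\Gamma^*G(w)\Gamma$ are within $O_2(n^{-1/2})$ of those of $\gamma K'$ and $K(w)$. This gives the term $\beta_x\gamma\,\partial_za_2$.
\end{proof}

\subsection{The bounded block}

We may assume that $\Omega$ is symmetric about the real axis and that $f_l(\bar z)=\overline{f_l(z)}$. A \emph{cutoff} is a function
\[
\chi(x+iy)=\chi_1(y)\sum_{k=0}^{k_0}\chi_0^{(k)}(x)\frac{(iy)^k}{k!}.
\]
Here $\chi_0,\chi_1:\mathbb R\to[0,1]$ are smooth and compactly supported, $\chi_0=1$ near $\cS$, and $\chi_1$ is even and equal to $1$ near $0$. Thus $\chi=1$ near $\cS$ and $|\bar\partial\chi|\le C|y|^{k_0}$. Every neighbourhood of $\cS$ supports a cutoff. We fix $k_0$ larger than the finitely many exponents hidden in $\prec$, so that these bounds can be integrated against $\bar\partial\chi$.

Let $f$ be analytic on $\Omega$ with $f(\bar z)=\overline{f(z)}$, and let $\chi$ be a cutoff supported in $\Omega$. Put $d\omega=\pi^{-1}f\,\bar\partial\chi\,d^2z$. The formulas of Cauchy--Pompeiu and Stokes give
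\begin{equation}\label{HS}
(f\chi)(x)=\int\frac{d\omega(z)}{x-z},\qquad\int g\,d\omega=-\frac1{2\pi i}\oint_\cC fg\,dz
\end{equation}
for real $x$ and for $g$ analytic off $\cS$. In particular,
\[
L(f):=\tr(f\chi)(S_{22})-N\int f\,dF_n=\int\cM\,d\omega,\qquad\text{where }\cM=\tr(G-P).
\]
The integral $\int g\,d\omega$ is real whenever $g(\bar z)=\overline{g(z)}$. By \eqref{HS} and Lemma \ref{det}, the quantities \eqref{mukappa} are therefore real and bounded.

\begin{prop}\label{ode}
Let $A$ be a nonrandom Hermitian matrix. Both $A$ and $f$ may depend on $n$, provided that $\|A\|_1$ and $\sup_{\supp\chi}|f|$ are bounded. Then
\[
\E e^{iL(f)+i\xi(A)}=e^{i\mu(f)-\kappa(f,f)/2}\,\E e^{i\xi(A)}+o(1).
\]
\end{prop}

\begin{proof}
Write $L=L(f)$ and $\xi=\xi(A)=\sum_j\xi_j$, where $\xi_j=n^{-1/2}Q_j(A)$. For $0\le\theta\le1$ let $\mathsf e=e^{i\theta L+i\xi}$. We compute $\E\,\mathsf e\cM(z)$. The symbol $\approx$ denotes equality up to an error $\prec\epsilon_n+n^{-1/2}$, uniformly in $\theta$.

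\emph{Step 1: an identity for $\cM$.} We have $N+z\tr G=\sum_jr_j^*Gr_j=\sum_j(1-b_j)$ and, by \eqref{bP}, $N+z\tr P=n(1-b)$. Hence $z\cM=\sum_j(b-b_j)$. The resolvent identity also gives $\cM=b\tr PDG-\sum_jb_jr_j^*G_jPr_j$. With $\delta_j=q_j(G_jP)$, the two combine to
\[
\cM\Big(1-\frac zn\tr PDG\Big)=\frac1n\sum_jb_j\tr PD(G-G_j)-\sum_jb_j\delta_j .
\]
By Lemmas \ref{first} and \ref{det}(c), the left side is $\gamma b\cM+O_1(n^{-1})$. By \eqref{loo}, the first term on the right is
\[
-\frac1n\sum_jb_j^2\,r_j^*G_jPDG_jr_j=-\frac{b^2}n\tr DGPDG+O_1(n^{-1/2}).
\]
Lemma \ref{second} now gives
\begin{equation}\label{step1}
\gamma b\,\cM=-\gamma b\,\partial_z\Lambda_0|_{w=z}-\sum_jb_j\delta_j+O_1(n^{-1/2}).
\end{equation}

\emph{Step 2: the dependence of $\mathsf e$ on $x_j$.} By \eqref{loo},
\[
\tr(G-G_j)=\frac{b_j'}{b_j}=\frac{\tilde b_j'}{\tilde b_j}-\frac{\ep_j'}{1+\ep_j}.
\]
Thus $\theta L+\xi$ is the sum of a real variable that does not depend on $x_j$ and the real variable
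\[
\zeta_j=\xi_j-\theta\int\frac{\ep_j'(w)}{1+\ep_j(w)}\,d\omega(w),\qquad\text{with }\E\zeta_j^2\le C/n .
\]
So $\mathsf e=\mathsf e_je^{i\zeta_j}$, where $\mathsf e_j$ has modulus one and does not depend on $x_j$, and $b_j\mathsf e=\tilde b_j\mathsf e_je^{i\zeta_j}/(1+\ep_j)$. Since $(1+\ep_j)^{-1}\prec1$,
\begin{align*}
\frac{e^{i\zeta_j}}{1+\ep_j}-(1-\ep_j+i\zeta_j)&\prec\min(\varrho_j,\varrho_j^2)&&\text{with }\varrho_j=|\ep_j|+|\zeta_j|,\\
\frac{\ep_j'(w)}{1+\ep_j(w)}-\ep_j'(w)&\prec\min(\varrho_j,\varrho_j^2)&&\text{with }\varrho_j=|\ep_j(w)|+|\ep_j'(w)|.
\end{align*}
In both cases $\sum_j\E\varrho_j^2\prec1$. By Lemma \ref{quad}(b), these remainders are negligible after multiplication by $\delta_j$ and summation over $j$. As $\E_j\delta_j=0$, it follows that
\begin{equation}\label{step2}
\sum_j\E\,\mathsf e\,b_j\delta_j\approx\sum_j\E\Big[\tilde b_j\mathsf e_j\,\E_j\delta_j\Big\{i\xi_j-\ep_j-i\theta\int\ep_j'(w)\,d\omega(w)\Big\}\Big].
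\end{equation}

\emph{Step 3: the covariances.} The term containing $\xi_j$ is negligible, because by Lemma \ref{quad}(a)
\begin{equation}\label{indep}
\E_j\delta_j\xi_j=n^{-3/2}\langle\Gamma^*G_jP\Gamma,A\rangle\prec n^{-3/2}\|A\|_1 .
\end{equation}
This is the reason for the asymptotic independence. For the other terms, Lemmas \ref{quad}(a), \ref{first} and \ref{second}, with $\|G-G_j\|_1\prec1$, give
\[
n\,\E_j\delta_j\ep_j(w)=\frac{\tilde b_j(w)}n\big\langle\Gamma^*G_jP\Gamma,\Gamma^*G_j(w)\Gamma\big\rangle=\gamma\,\partial_z\Lambda(z,w)+O_1(n^{-1/2}).
\]
This relation may be differentiated in $w$. Substitute it in \eqref{step2}, and replace $\tilde b_j\mathsf e_j$ by $b\,\mathsf e$ at a cost $O_2(n^{-1/2})$. Combining with \eqref{step1} and dividing by $\gamma b$, we obtain
\[
\E\,\mathsf e\cM(z)\approx\Big\{\partial_z\Lambda_1|_{w=z}+i\theta\int\partial_z\partial_w\Lambda\,d\omega(w)\Big\}\,\E\,\mathsf e .
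\]
Since $\Lambda_1$ is symmetric, $\partial_z\Lambda_1|_{w=z}=\frac12\frac d{dz}\Lambda_1(z,z)$. Integrate against $d\omega(z)$ and use \eqref{HS}. The function $\psi(\theta)=\E\,\mathsf e$ then satisfies
\[
\psi'(\theta)=i\,\E\,\mathsf eL=\{i\mu(f)-\theta\kappa(f,f)\}\psi(\theta)+o(1)
\]
uniformly on $[0,1]$. The coefficients are bounded, so solving this equation gives the claim.
\end{proof}

\begin{lemma}\label{confine}
Every neighbourhood of $\cS$ contains the spectrum of $S_{22}$ w.h.p.
\end{lemma}

\begin{proof}
Take a cutoff $\chi$ supported in the neighbourhood, and apply Proposition \ref{ode} with $A=0$ and with $f$ any real constant. Then $\mu(f)=\kappa(f,f)=0$, since we integrate derivatives along closed contours. Hence $N-\tr\chi(S_{22})\to0$ in probability. This quantity is at least the number of eigenvalues outside $\supp\chi$.
\end{proof}

Applying the lemma to the interior of $\{\chi=1\}$, we see that $L(f)=\tr f(S_{22})-N\int f\,dF_n$ w.h.p.

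\subsection{The effect of the spikes}

Let $W=ZZ^*$. By Lemma \ref{quad}(a), $W=I+O_p(n^{-1/2})$. The Schur complement of $S_{22}-z$ in $S-z$ is $D_1^{1/2}\Upsilon(z)D_1^{1/2}-z$, where
\[
\Upsilon(z)=Z\big(I-n^{-1}X^*\Gamma^*G\,\Gamma X\big)Z^*=-z\,Z\big(n^{-1}X^*RX-z\big)^{-1}Z^* .
\]
This $M\times M$ matrix does not involve $D_1$, so we are free to study it with all spikes set equal to one.

\begin{lemma}\label{schur}
For every neighbourhood $\cU$ of $\cS$,
\[
\sup_{w\notin\cU}\,(1+|w|)\,\big\|\Upsilon(w)-W-(b(w)-1)I\big\|=O_p(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Mark by a dagger the objects built from $\Gamma_\dagger=\binom{U_1^*}{\Gamma}$ in place of $\Gamma$. This matrix is bounded, and Lemma \ref{first} does not use Assumption \ref{a4}, so that lemma applies to it. The upper left blocks of $G_\dagger$ and $P_\dagger$ are $(\Upsilon-z)^{-1}$ and $(b_\dagger-z)^{-1}I$. Their difference is therefore $O_2(n^{-1/2})$. Multiply it by $(\Upsilon-z)(b_\dagger-z)$ and use $\Upsilon\prec\|W\|$. This gives
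\[
\frac{\|\Upsilon-b_\dagger I\|}{1+\|W\|}=O_2(n^{-1/2}).
\]
Next, $\um_\dagger$ solves \eqref{MP} with the error $\epsilon=-Mn^{-1}(1+\um_\dagger)^{-1}=Mn^{-1}z(b_\dagger-z)^{-1}\prec n^{-1}$. By Lemma \ref{det}(d), $b_\dagger-b\prec n^{-1}$.

Let $g=\Upsilon-W-(b-1)I$, and let $\chi$ be a cutoff supported in $\cU$. We have shown that $\int\|g\|\,|\bar\partial\chi|\,d^2z=O_p(n^{-1/2})$. By Lemma \ref{confine}, w.h.p.\ $g$ is analytic near the support of $1-\chi$, and it vanishes at infinity. The Cauchy--Pompeiu formula for $(1-\chi)g$ then gives
\[
g(w)=\frac1\pi\int\frac{g(z)\,\bar\partial\chi(z)}{z-w}\,d^2z,\qquad w\notin\cU .
\]
The claim follows, since $|z-w|\ge(1+|w|)/C$ for $z\in\supp\chi$.
\end{proof}

Let $\hat\rho_1\ge\dots\ge\hat\rho_M$ be the eigenvalues of $S_{11}=D_1^{1/2}WD_1^{1/2}$. By monotonicity of eigenvalues and by interlacing,
\begin{equation}\label{rough}
\hat\rho_i=\rho_i\{1+O_p(n^{-1/2})\},\qquad\lambda_i\ge\hat\rho_i\qquad(i\le M).
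\end{equation}

\begin{lemma}\label{bulk}
$\displaystyle\sum_{j>M}f_l(\lambda_j)=\tr f_l(S_{22})+\frac M{2\pi i}\oint_\cC f_l\,\frac{b'}b\,dz+o_p(1)$.
\end{lemma}

\begin{proof}
We have $\det(S-z)=\det(S_{22}-z)\det D_1\det(\Upsilon-zD_1^{-1})$. Uniformly near $\cC$, Lemma \ref{schur} gives $\Upsilon-zD_1^{-1}=bI+o_p(1)$, and $|b|$ is bounded below. So the logarithmic derivative of the last determinant is $Mb'/b+o_p(1)$ on $\cC$. By the argument principle and Lemma \ref{confine}, the claim holds with the sum taken over the $\lambda_j$ inside $\cC$.

The same argument with $f_l=1$ shows that w.h.p.\ there are exactly $N$ such eigenvalues. Indeed $\oint_\cC b'/b\,dz=0$, because $b$ is analytic and zero-free off $\cS$ and tends to $1$ at infinity. By \eqref{rough}, these eigenvalues are $\lambda_{M+1},\dots,\lambda_p$.
\end{proof}

\begin{lemma}\label{spike}
$\displaystyle\sum_{i\le M}\{f_l(\lambda_i)-f_l(\phi_n(\rho_i))\}=\xi(A_l)+o_p(\tau_l)$.
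\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $S_{11}$.} Let $i\le M$. By \eqref{rough} and Lemma \ref{confine}, $S_{22}-\lambda_i$ is negative definite w.h.p. Then $S-\lambda_i$ and its Schur complement have the same numbers of positive and of zero eigenvalues. Hence $\lambda_i$ is the $i$th largest eigenvalue of $D_1^{1/2}\Upsilon(\lambda_i)D_1^{1/2}$.

Since $b(\lambda_i)=1+O(1/\lambda_i)$ and $\lambda_i\to\infty$ in probability, Lemma \ref{schur} gives $\Upsilon(\lambda_i)=b(\lambda_i)W+o_p(n^{-1/2})$. By monotonicity of eigenvalues,
\[
\lambda_i/b(\lambda_i)=\hat\rho_i\{1+o_p(n^{-1/2})\}.
\]
Equation \eqref{MP} says exactly that $\lambda=\phi_n(\lambda/b(\lambda))$. Moreover $\phi_n(x)=x+O(1)$ and $\phi_n'(x)=1+O(x^{-2})$ for large $x$. By \eqref{rough}, Assumption \ref{a4} and the mean value theorem for $f_l\circ\phi_n$,
\begin{equation}\label{lin}
f_l(\lambda_i)-f_l(\phi_n(\rho_i))=\varpi_{il}\sqrt n\,(\hat\rho_i/\rho_i-1)+o_p(\tau_l).
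\end{equation}

\emph{Step 2: summation over clusters.} It suffices to argue along subsequences on which all the ratios $\rho_{k+1}/\rho_k$, $k<M$, converge. Call $k$ a \emph{break} if $k=M$ or if this limit is less than one.

Let $k$ be a break, and write $\wedge^k$ for the $k$th exterior power. The diagonal matrix $\Delta=(\wedge^kD_1)/(\rho_1\cdots\rho_k)$ has first entry $1$, and its other entries are at most $\rho_{k+1}/\rho_k$. The product $\prod_{i\le k}\hat\rho_i/\rho_i$ is the largest eigenvalue of
\[
\Delta^{1/2}(\wedge^kW)\Delta^{1/2}=\Delta+O_p(n^{-1/2}).
\]
The eigenvalue $1$ of $\Delta$ is simple and separated from the others by a fixed gap. By first order perturbation theory, the product therefore equals the first diagonal entry $\det(W_{ij})_{i,j\le k}$, up to $O_p(n^{-1})$. Expanding the product and the determinant, we get
\[
\sum_{i\le k}(\hat\rho_i/\rho_i-1)=\sum_{i\le k}(W_{ii}-1)+O_p(n^{-1}).
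\]
By subtraction, the same holds for the sum over each cluster of indices between consecutive breaks. Within a cluster, the $\varpi_{il}$ differ by $o(\tau_l)$, by Assumption \ref{a4}. So the sum of \eqref{lin} over $i\le M$ is $\sum_i\varpi_{il}\sqrt n\,(W_{ii}-1)+o_p(\tau_l)$. As $W_{ii}=n^{-1}\sum_j|u_i^*x_j|^2$, the main term is $\xi(A_l)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

By Lemmas \ref{confine}, \ref{bulk} and \ref{spike},
\[
Y_l=L(f_l)+\xi(A_l)+o_p(\tau_l).
\]
Apply Proposition \ref{ode} with $f=\sum_lt_lf_l/\tau_l$ and $A=\sum_lt_lA_l/\tau_l$. This is allowed because $\tau_l\ge1$ and $\|A_l\|_1\le M\tau_l$.\qed

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

The vector $(\xi(A_l)/\tau_l)_l$ is a sum of $n$ independent centered vectors. Each has covariance matrix $n^{-1}(\langle A_s,A_l\rangle/\tau_s\tau_l)$, which is $O(n^{-1})$. Pass to a subsequence along which the bounded quantities $\langle A_s,A_l\rangle/\tau_s\tau_l$ and $\kappa_{sl}/\tau_s\tau_l$ converge.

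Under (L), Lindeberg's theorem and Theorem \ref{thm3} show that $((Y_l-\mu_l)/\tau_l)_l$ converges to a centered normal vector with covariances $\lim\sigma_{sl}/\tau_s\tau_l$. Dividing by $\varsigma_l/\tau_l$, as (N) permits, gives both CLTs.

Conversely, suppose that $(Y_1-\mu_1)/\varsigma_1$ converges to $N(0,1)$. By Theorem \ref{thm3}, $\xi(A_1)/\tau_1$ converges to the centered normal law with variance $\lim\langle A_1,A_1\rangle/\tau_1^2$. If this limit is zero, (L) is trivial. Otherwise (L) follows from Feller's converse to Lindeberg's theorem.

It remains to check the two sufficient conditions. If $\max_i|\varpi_{il}|\to0$, then $\langle A_l,A_l\rangle\to0$ and (L) holds. If the $|x_{ij}|^4$ are uniformly integrable, split each entry into a bounded centered part and a centered part that is small in $L^4$. By \eqref{burk}, $u_i^*x_j$ is then the sum of a variable bounded in $L^8$ and a variable small in $L^4$. Hence the $|u_i^*x_j|^4$ are uniformly integrable. So are the $Q_j(A_l)^2/\tau_l^2$, and this implies (L).\qed

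\appendix
\section{Some derivations and calculations}

We match our formulas with those of \citet{LHBS22}, where our $\um$ is denoted by $\um_{2n0}$. Let $H_{2n}$ be the spectral distribution of $D_2$. When it converges, the limiting transform may be substituted for $\um$ in the contour integrals at a cost $o(1)$.

\emph{Centering.} Their law $F^{c_n,H_n}$ satisfies $pF^{c_n,H_n}=NF_n+M\delta_0$. They integrate against it by means of the contour $\cC$, which counts the added atom exactly when $\cC$ encloses $0$. Since $b'/b=1/z+\um'/\um$, their centering agrees with \eqref{Y}.

\emph{Bulk covariance.} Subtracting \eqref{MP} at $w$ from \eqref{MP} at $z$ gives
\[
1-a_0=\frac{\um(z)\um(w)(z-w)}{\um(z)-\um(w)},\qquad\text{so that}\qquad
\partial_z\partial_w\Lambda_0=\frac{\um'(z)\um'(w)}{(\um(z)-\um(w))^2}-\frac1{(z-w)^2}.
\]
Together with $K'=z^2\um'\,\Gamma^*P^2\Gamma$, this shows that $\partial_z\partial_w\Lambda$ is their kernel $\Theta_{0,n}+\alpha_x\Theta_{1,n}+\beta_x\Theta_{2,n}$, with $\mathcal A_n=a_1$. Their $\mathcal A_n$ has $\um'$ in place of $\um$, a misprint corrected in \citet{LHBS23}.

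Under \eqref{struct} we have $\alpha_xa_1=\alpha_xa_0$ and $\beta_xa_2=\beta_xa_0$ for large $n$, where
\[
a_0=c_{nM}\int\frac{t^2\,\um(z)\um(w)}{(1+t\um(z))(1+t\um(w))}\,dH_{2n}(t).
\]
The three terms of $\Lambda$ then give the three terms of their $\kappa_{st}$. The sign printed before their logarithmic term must be reversed, as their own Theorem 3.1 confirms.

\emph{Mean.} Under \eqref{struct},
\[
\frac12\frac d{dz}\Lambda_1(z,z)=\Big\{\frac{\alpha_x}{1-\alpha_xa_0(z,z)}+\beta_x\Big\}\frac{c_{nM}\int\um^3t^2(1+t\um)^{-3}\,dH_{2n}(t)}{1-a_0(z,z)},
\]
which gives their $\mu_l$.

\emph{Spike covariance.} Let $\Pi_k$ be the spectral projection of $T^*T$ for the $k$th distinct spike, and $d_k$ its rank. Then $A_l$ is a linear combination of the $\Pi_k$, with the corresponding $\varpi_{il}$ as coefficients. Under \eqref{struct}, $\langle\Pi_k,\Pi_{k'}\rangle=0$ for $k\ne k'$, and
\[
\langle\Pi_k,\Pi_k\rangle=(1+\alpha_x)d_k+\beta_x\sum_t(\Pi_k)_{tt}^2 .
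\]
This is their $s_k^2$ up to $o(1)$, because their factors $\theta_k$ and $\nu_k$ tend to $1$ as the spikes diverge. The resulting change in $\sigma_{sl}$ is $o(\tau_s\tau_l)$, which is negligible under (N).

\end{document}
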